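\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{itheorem}{Theorem}
\renewcommand{\theitheorem}{\Alph{itheorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\alph*)}}

\newcommand{\A}{\mathcal{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dimH}{\dim_{\mathrm{H}}}
\newcommand{\ldim}{\dim_{\mathrm{loc}}}
\newcommand{\Lq}{\texorpdfstring{$L^q$}{Lq}}

\title[Multifractal formalism for random substitutions]
{A short proof of the multifractal formalism\\ for random substitutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

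\begin{abstract}
We give a short proof of two theorems of Mitchell and Rutar on the frequency measure of a primitive and compatible random substitution.
The first computes the $L^q$-spectrum from inflation words for $q\geq0$ and bounds it for all $q$.
The second gives a closed formula and the multifractal formalism under recognisability.
Both follow from one estimate, which compares the measure of a cylinder with the probability of the likeliest parsing of its word into inflation words of high level.
As an application, we obtain the increasing part of the multifractal spectrum under the disjoint set condition alone.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A \emph{random substitution} replaces each letter of a word by a word drawn from a finite list, the draws being independent.
Such rules go back to Peyri\`ere \cite{Pey} and to Godr\`eche and Luck \cite{GL}, who used them to model quasicrystals with local disorder.
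For a primitive rule, the expected frequencies of words in high iterates define a shift-invariant \emph{frequency measure} \cite{GS}.

Many growth rates attached to a random substitution can be read from its \emph{inflation words}, the iterated images of single letters.
Gohlke \cite{Goh} proved this for topological entropy, and Gohlke, Mitchell, Rust and Samuel \cite{GMRS} for the entropy of the frequency measure.
Mitchell and Rutar \cite{MR} treated the $L^q$-spectrum and established the multifractal formalism for recognisable rules.
A more general theory of invariant measures for recognisable rules has since been developed by Gohlke and Mitchell \cite{GM}.

Here we give a shorter proof of the two main theorems of \cite{MR}, under the same hypotheses.
The only result about random substitutions that we assume is the existence of the frequency measure.

\subsection{Local dimensions and \Lq-spectra}
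Let $\mu$ be a shift-invariant Borel probability measure on $\A^\Z$, where $\A$ is a finite alphabet.
Write $\mu(u)$ for the measure of a cylinder given by the word $u$.
The \emph{$L^q$-spectrum} and the \emph{local dimension} at $x$ are
\[
 \tau_\mu(q)=\liminf_{n\to\infty}-\frac1n\log\sum_{|u|=n,\ \mu(u)>0}\mu(u)^q,
 \qquad
 \ldim(\mu,x)=\lim_{n\to\infty}-\frac{\log\mu(x_{[-n,n]})}{2n+1},
\]
the latter when the limit exists.
With the convention $\dimH\varnothing=-\infty$, put
\[
 f_\mu(\alpha)=\dimH\{x:\ldim(\mu,x)=\alpha\},
 \qquad
 \tau_\mu^*(\alpha)=\inf_{q\in\R}\bigl(q\alpha-\tau_\mu(q)\bigr).
\]
The function $f_\mu$ is the \emph{multifractal spectrum}, and the \emph{multifractal formalism} \cite{HJKPS} is the identity $f_\mu=\tau_\mu^*$.

\subsection{Random substitutions}
A random substitution $\vartheta_P$ consists of a finite set of words $\vartheta(a)$ for each letter $a$, with a positive probability $P(a,s)$ for each $s\in\vartheta(a)$.
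It is \emph{compatible} if the words in each $\vartheta(a)$ are rearrangements of one another.
For instance, the random period doubling rule sends $a$ to $ab$ or $ba$, and $b$ to $aa$.
Roughly speaking, the rule is \emph{recognisable} if every sequence in its subshift can be desubstituted in only one way.
Precise definitions are in Section~\ref{s:prelim}.

\subsection{Statement and discussion of main results}
Let $\lambda$ be the Perron--Frobenius eigenvalue of the substitution matrix, $R=(R_a)_{a\in\A}$ its right probability eigenvector, and $\mu_P$ the frequency measure.
Let $P_k(v,w)$ be the probability that $k$ steps of the rule turn $v$ into $w$, and set
\[
 Z_k(v)=\sum_{w\in\vartheta^k(v)}P_k(v,w)^q,\qquad
 \varphi_k(q)=-\sum_{a\in\A}R_a\log Z_k(a),\qquad
 T(q)=\liminf_{k\to\infty}\frac{\varphi_k(q)}{\lambda^k}.
\]
The function $T$ is the \emph{inflation word $L^q$-spectrum} of \cite{MR}.

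\begin{itheorem}[Mitchell--Rutar]\label{t:A}
Suppose that $\vartheta_P$ is primitive and compatible.
For $q\geq0$, the lower limits defining $\tau_{\mu_P}(q)$ and $T(q)$ are limits, and $\tau_{\mu_P}(q)=T(q)$.
For every $k\geq1$,
\begin{align*}
 \frac{\varphi_k(q)}{\lambda^k-1}&\leq\tau_{\mu_P}(q)\leq\frac{\varphi_k(q)}{\lambda^k} &&\text{if }0\leq q\leq1,\\
 \frac{\varphi_k(q)}{\lambda^k}&\leq\tau_{\mu_P}(q)\leq\frac{\varphi_k(q)}{\lambda^k-1} &&\text{if }q\geq1,\\
 \frac{\varphi_k(q)}{\lambda^k-1}&\leq\tau_{\mu_P}(q) &&\text{if }q<0.
\end{align*}
The sequence $\varphi_k(q)/\lambda^k$ is non-increasing if $0\leq q\leq1$ and non-decreasing if $q\geq1$.
\end{itheorem}

\begin{itheorem}[Mitchell--Rutar]\label{t:B}
Suppose that $\vartheta_P$ is primitive, compatible and recognisable.
For every $q\in\R$, both lower limits are limits and
\[
 \tau_{\mu_P}(q)=T(q)=\frac{\varphi_1(q)}{\lambda-1}.
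\]
Moreover, $f_{\mu_P}=\tau_{\mu_P}^*$ on $\R$.
This function is concave and is finite exactly on a compact interval, on which it is continuous and in whose interior it is analytic.
For each $\alpha$ in that interval there are permissible probabilities $Q$ such that $\dimH\mu_Q=f_{\mu_P}(\alpha)$ and $\ldim(\mu_P,x)=\alpha$ for $\mu_Q$-almost every $x$.
\end{itheorem}

As in the proof in \cite{MR}, the probabilities $Q$ at the two endpoints may have zero entries.
Unless the interval is a point, this is unavoidable, and $f_{\mu_P}$ has infinite slope at the endpoints.

The proof of Theorem~\ref{t:A} in \cite{MR} compares moment sums at lengths $n$ and roughly $n/\lambda$, with separate estimates according to the range of $q$ and the direction of the inequality.
Theorem~\ref{t:B} requires a further such estimate, a large deviation bound for the frequencies of inflation words, and a formula for the entropy of $\mu_Q$.

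We estimate single cylinders instead.
A word of length $n$ meets only about $n/\lambda^k$ inflation words of level $k$.
The letters which produced them can therefore be chosen in only $e^{O(n/\lambda^k)}$ ways, and each choice has measure at least $e^{-O(n/\lambda^k)}$.
Up to factors of this size, the measure of the word is the probability of its likeliest parsing (Proposition~\ref{p:key}).
Summing this estimate handles all $q$ together.
The sharp constants in Theorem~\ref{t:A} then come from two elementary inequalities for the $\varphi_k$.
Under recognisability all parsings of a word are comparable, so the same summation evaluates $\sum_u\mu_Q(u)\mu_P(u)^t$.
This one formula gives the $L^q$-spectrum, the typical local dimensions and $\dimH\mu_Q$.
No ergodic theorem or entropy theory is used.

Several ingredients are known, and we reprove them for completeness.
Lemma~\ref{l:renorm} is a form of the renormalisation identity of \cite{GS}, which also underlies \cite{GMRS,MR}.
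Lemma~\ref{l:basic}(b) is the usual uniformity of letter frequencies \cite{Que}, and Lemma~\ref{l:recog} is essentially \cite[Lemmas~4.4--4.6]{GMRS}.
Versions of Lemmas~\ref{l:phi}(b) and~\ref{l:dsc} appear in \cite{MR}.
Passing to high powers of the rule is common to \cite{Goh,GMRS,MR}.
The closest precursor of Proposition~\ref{p:key} is the computation of relative local dimensions in \cite{MR}, where the measure of the desubstituted word is discarded at a high level, assuming recognisability.
The tilted probabilities in Section~\ref{ss:proofB} are those of \cite{MR}, and are classical for self-similar measures \cite{CM}.
Deriving local dimensions from moments is also classical \cite{BMP}.

\subsection{Further work}
Mitchell and Rutar ask whether recognisability can be weakened to the disjoint set condition in Theorem~\ref{t:B}.
Section~\ref{s:app} gives a positive answer for the part of the spectrum corresponding to $q>0$.
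We do not settle the case $q<0$.
Proposition~\ref{p:key} still applies there, but one would have to count the words all of whose parsings are unlikely.

\section{Preliminaries}\label{s:prelim}
We fix notation, prove two standard facts of multifractal analysis, and define the objects in the theorems.

\subsection{Symbolic notation}
For words $u$ and $v$, let $|u|$ be the length of $u$ and $|u|_v$ the number of occurrences of $v$ in $u$.
Put $\Phi(u)=(|u|_a)_{a\in\A}$.
We write $x_{[i,j]}=x_i\cdots x_j$, and $S$ is the left shift on $\A^\Z$.
As in \cite{MR}, the metric is chosen so that the cylinder fixing $x_{[-n,n]}$ is the closed ball about $x$ of radius $e^{-(2n+1)}$.

The dimension of a probability measure is $\dimH\nu=\inf\{\dimH E:E\text{ Borel},\ \nu(E)>0\}$.
We use Billingsley's lemma \cite[\S14]{Bil} in the following form: if $\ldim(\nu,x)=s$ for $\nu$-almost every $x$, then $\dimH\nu=s$.

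\subsection{Moments and local dimensions}
For the origins of the next lemma, see \cite{BMP,LN}.

\begin{lemma}\label{l:standard}
Let $\mu$ and $\nu$ be shift-invariant probability measures, with $\mu(u)>0$ whenever $\nu(u)>0$.
\begin{enumerate}
\item We have $f_\mu\leq\tau_\mu^*$.
\item Suppose that the limit
\[
 \psi(t)=\lim_{n\to\infty}-\frac1n\log\sum_{|u|=n,\ \nu(u)>0}\nu(u)\mu(u)^t
\]
exists for $t$ near $0$ and is differentiable at $0$.
Then $\ldim(\mu,x)=\psi'(0)$ for $\nu$-almost every $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Fix $\alpha$, $\varepsilon>0$ and $q$ with $\tau_\mu(q)>-\infty$, and put $s=q\alpha-\tau_\mu(q)+3\varepsilon$.
Let $W_n$ be the set of words of length $n$ and positive measure with $\mu(u)^q\geq e^{-n(q\alpha+\varepsilon)}$.
Then $\#W_n\leq e^{n(s-\varepsilon)}$ for large $n$.
If $\ldim(\mu,x)=\alpha$, then $x_{[-n,n]}\in W_{2n+1}$ for all large $n$.
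If $s\leq0$ there is no such $x$.
Otherwise, for large $N$, the centred cylinders from $\bigcup_{n\geq N}W_{2n+1}$ cover all such $x$, and the $s$th powers of their diameters sum to at most $\sum_{n\geq N}e^{-(2n+1)\varepsilon}$.
In both cases $f_\mu(\alpha)\leq s$.

(b) Put $Y_n(x)=-(2n+1)^{-1}\log\mu(x_{[-n,n]})$.
For $\varepsilon>0$, the series $\sum_n e^{(2n+1)(\psi(t)-\varepsilon-tY_n)}$ has finite $\nu$-integral, so its terms tend to zero almost everywhere.
Hence $\liminf_n tY_n\geq\psi(t)$ almost everywhere.
Taking $t=\pm1/j$ gives $j\psi(1/j)\leq\liminf_n Y_n\leq\limsup_n Y_n\leq-j\psi(-1/j)$.
Let $j\to\infty$ and use $\psi(0)=0$.
\end{proof}

\subsection{Primitive and compatible random substitutions}
Let $\vartheta$ assign to each letter a non-empty finite set of non-empty words, and let $P(a,\cdot)$ be a positive probability vector on $\vartheta(a)$.
The rule $\vartheta_P$ acts independently on the letters of a word, and independently at each step.
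The set of possible values of the random word $\vartheta_P^k(v)$ is denoted by $\vartheta^k(v)$.

The rule is \emph{compatible} if $M_{ba}=|s|_b$ does not depend on the choice of $s\in\vartheta(a)$.
It is then \emph{primitive} if the matrix $M$ is primitive and its Perron--Frobenius eigenvalue satisfies $\lambda>1$.
\emph{We assume both properties from now on.}

Every $w\in\vartheta^k(v)$ has $\Phi(w)=M^k\Phi(v)$, so these words have a common length $|\vartheta^k(v)|$.
If $v=v_1\cdots v_m$, then $w$ splits at fixed positions into \emph{tiles} $w^r\in\vartheta^k(v_r)$, and
\begin{equation}\label{e:product}
 P_k(v,w)=\prod_{r=1}^mP_k(v_r,w^r).
\end{equation}
By the Perron--Frobenius theorem, $\lambda^{-k}M^k\Phi(a)$ converges to a positive multiple of $R$ for each letter $a$.
In particular, there is $K\geq1$ with
\[
 K^{-1}\lambda^k\leq|\vartheta^k(a)|\leq K\lambda^k\qquad(a\in\A,\ k\geq0).
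\]
A word is \emph{legal} if it occurs in an element of some $\vartheta^k(a)$.
Letters, subwords of legal words and images of legal words are legal.
The subshift $X$ consists of the bi-infinite sequences whose subwords are all legal.

\subsection{Frequency measures}
By \cite{GS}, there is a shift-invariant Borel probability measure $\mu_P$ on $X$ such that, for all legal $u$ and all letters $a$,
\begin{equation}\label{e:freq}
 \mu_P(u)=\lim_{N\to\infty}\frac{\mathbb{E}\,|\vartheta_P^N(a)|_u}{|\vartheta^N(a)|}.
\end{equation}
This is the \emph{frequency measure}.
Note that $\mu_P(b)=R_b>0$ for each letter $b$.

By \emph{permissible probabilities} we mean probability vectors $Q(a,\cdot)$ on the sets $\vartheta(a)$, with zero entries allowed.
Discarding the words of probability zero leaves a primitive and compatible rule $\vartheta_Q$ with the same matrix $M$.
Its frequency measure $\mu_Q$ is again carried by $X$.

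\subsection{Recognisability and the disjoint set condition}
For $y\in X$, let $\vartheta^k(y)\subset X$ be the set of bi-infinite concatenations of tiles $w^r\in\vartheta^k(y_r)$ in which $w^0$ starts at coordinate $0$.
A \emph{level-$k$ desubstitution} of $x\in X$ is a pair $(y,i)$ with $y\in X$, $0\leq i<|\vartheta^k(y_0)|$ and $S^{-i}x\in\vartheta^k(y)$.

\begin{definition}
The rule is \emph{recognisable} if each $x\in X$ has exactly one level-$1$ desubstitution.
It satisfies the \emph{disjoint set condition} if $\vartheta^k(s)\cap\vartheta^k(s')=\varnothing$ for all $k\geq1$, all letters $a$ and all distinct $s,s'\in\vartheta(a)$.
\end{definition}

\section{\Lq-spectra of frequency measures}\label{s:lq}
In this section we write $\mu=\mu_P$.
We express $\mu(u)$ as a sum over parsings, replace the sum by its largest term, and then sum over $u$ to prove Theorem~\ref{t:A}.

\subsection{Parsings and renormalisation}
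\begin{definition}
Fix a length $n\geq1$ and a level $k\geq1$.
A \emph{frame} is a pair $(v,i)$, with $v$ legal, such that in the words of $\vartheta^k(v)$ position $i$ lies in the first tile and position $i+n-1$ lies in the last.
A \emph{parsing} of a word $u$ of length $n$ is a triple $(v,i,w)$, where $(v,i)$ is a frame, $w\in\vartheta^k(v)$ and $w_{[i,i+n-1]}=u$.
\end{definition}

A frame has $|v|\leq n$.
Given a frame, each $w\in\vartheta^k(v)$ gives a parsing of exactly one word, which is legal.
Conversely, that word determines all tiles of $w$ except the first and last.
So a word has at most $D_k=\max_a(\#\vartheta^k(a))^2$ parsings with a given frame.

\begin{lemma}\label{l:renorm}
For every legal $u$ and every $k\geq1$,
\[
 \mu(u)=\lambda^{-k}\sum_{(v,i,w)}\mu(v)P_k(v,w),
\]
where the sum is over the level-$k$ parsings of $u$.
\end{lemma}

\begin{proof}
Form $\vartheta_P^{N+k}(a)$ by applying $\vartheta_P^k$ to $\vartheta_P^N(a)$.
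An occurrence of $u$ meets a run of consecutive tiles.
It thus corresponds to exactly one parsing $(v,i,w)$ together with an occurrence of $v$ in $\vartheta_P^N(a)$ that is sent to $w$.
Therefore
\[
 \mathbb{E}\,|\vartheta_P^{N+k}(a)|_u=\sum_{(v,i,w)}\mathbb{E}\,|\vartheta_P^N(a)|_v\;P_k(v,w).
\]
Divide by $|\vartheta^{N+k}(a)|\sim\lambda^k|\vartheta^N(a)|$ and apply \eqref{e:freq}.
\end{proof}

If $u$ occurs in an element of $\vartheta^j(a)$, it has a level-$j$ parsing with $v=a$, so $\mu(u)>0$.
Hence every legal word occurs in a point of $X$ and, by the lemma again, has a parsing at every level.

Below, a term $o(n)$ refers to $n\to\infty$ with $k$ fixed.
It may depend on $k$, but is uniform over words, frames and parsings.

\begin{lemma}\label{l:basic}\leavevmode
\begin{enumerate}
\item There is $C>0$ such that $\mu(u)\geq e^{-C|u|}$ for all legal $u$.
\item Every frame $(v,i)$ satisfies $\Phi(v)=n\lambda^{-k}R+o(n)$.
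\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $n=|u|$, and take the least $k\geq1$ with $\lambda^k\geq Kn$, so that $\lambda^k\leq\lambda Kn$.
All level-$k$ tiles have length at least $n$.
A parsing $(v,i,w)$ of $u$ therefore has $|v|\leq2$, and $\mu(v)$ is bounded below by a positive constant.
The word $w$ arises from $v$ by $\sum_{j<k}|\vartheta^j(v)|=O(n)$ replacements of single letters, each of probability at least $\min P>0$.
So this one term in Lemma~\ref{l:renorm} is at least $e^{-Cn}$.

(b) Given $\varepsilon>0$, choose $j$ so that $\|\Phi(s)-|s|R\|_1\leq\varepsilon|s|$ for all level-$j$ tiles $s$.
The legal word $v$ has a level-$j$ parsing, so it consists of such tiles and two end pieces of length at most $K\lambda^j$.
Thus $\|\Phi(v)-|v|R\|_1\leq\varepsilon|v|+4K\lambda^j$, which shows that $\Phi(v)=|v|R+o(n)$.
Finally, $|\vartheta^k(v)|=\|M^k\Phi(v)\|_1=\lambda^k|v|+o(n)$, and this length differs from $n$ by at most $2K\lambda^k$.
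\end{proof}

\subsection{Measures of cylinders}
For positive quantities $A$ and $B$, we write
\[
 A\lesssim B\quad\text{if}\quad A\leq B\exp\bigl(Cn\lambda^{-k}+o(n)\bigr),
\]
where $C$ is independent of $n$, $k$ and the words involved.
We write $A\approx B$ if $A\lesssim B\lesssim A$.
Any positive quantity depending only on $k$ is $\approx1$.
By Lemma~\ref{l:basic}(b), frames have $|v|=n\lambda^{-k}+o(n)$, and there are at most $K\lambda^k$ choices of $i$ for each $v$.
Together with Lemma~\ref{l:basic}(a), this gives
\begin{equation}\label{e:cheap}
 \#\{\text{frames}\}\approx1,\qquad \mu(v)\approx1\ \text{ for every frame }(v,i).
\end{equation}

\begin{proposition}\label{p:key}
For legal words $u$ of length $n$,
\[
 \mu(u)\approx\max\{P_k(v,w):(v,i,w)\text{ is a level-$k$ parsing of }u\}.
\]
\end{proposition}

\begin{proof}
The sum in Lemma~\ref{l:renorm} has at least one and at most $D_k\#\{\text{frames}\}\approx1$ terms, and in each of them $\lambda^{-k}\mu(v)\approx1$.
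\end{proof}

We sum this estimate using the following lemma.

\begin{lemma}\label{l:sum}
Let $G$ be a positive function on legal words.
Let $g_k(a,s)>0$ be given for $k\geq1$, $a\in\A$ and $s\in\vartheta^k(a)$, and define $g_k(v,w)$ as the product over tiles, as in \eqref{e:product}.
Put
\[
 \sigma_n=-\frac1n\log\sum_{|u|=n,\ u\text{ legal}}G(u),\qquad
 \gamma_k=-\sum_{a\in\A}R_a\log\sum_{s\in\vartheta^k(a)}g_k(a,s).
\]
\begin{enumerate}
\item If $G(u)\lesssim g_k(v,w)$ for \emph{some} parsing of each $u$, then $\liminf_n\sigma_n\geq\limsup_k\gamma_k/\lambda^k$.
\item If $G(u)\gtrsim g_k(v,w)$ for \emph{every} parsing of each $u$, then $\limsup_n\sigma_n\leq\liminf_k\gamma_k/\lambda^k$.
\end{enumerate}
When both hypotheses hold, $\sigma_n$ and $\gamma_k/\lambda^k$ converge to the same limit.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:basic}(b), every frame satisfies
\begin{equation}\label{e:frame}
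 \sum_{w\in\vartheta^k(v)}g_k(v,w)=\prod_{a\in\A}\Bigl(\sum_{s\in\vartheta^k(a)}g_k(a,s)\Bigr)^{|v|_a}
 =\exp\bigl(-n\gamma_k\lambda^{-k}+o(n)\bigr).
\end{equation}
For (a), sum \eqref{e:frame} over all frames.
Distinct words have distinct parsings, so \eqref{e:cheap} gives $\liminf_n\sigma_n\geq(\gamma_k-C)/\lambda^k$, with $C$ independent of $k$.
For (b), use a single frame.
Each word is parsed at most $D_k$ times in it, so $\limsup_n\sigma_n\leq(\gamma_k+C)/\lambda^k$.
Now let $k\to\infty$.
\end{proof}

\subsection{Inflation word \Lq-spectra}
\begin{lemma}\label{l:phi}
Let $j,k\geq1$.
\begin{enumerate}
\item If $q\leq1$, then $\varphi_{j+k}(q)\geq\varphi_j(q)+\lambda^j\varphi_k(q)$.
\item If $0\leq q\leq1$, then $\varphi_{j+k}(q)\leq\lambda^j\varphi_k(q)$.
\end{enumerate}
If $q\geq1$, both inequalities hold in reverse.
\end{lemma}

\begin{proof}
By \eqref{e:product}, $Z_k(v)$ takes the same value $B_a=\prod_bZ_k(b)^{(M^j)_{ba}}$ for all $v\in\vartheta^j(a)$.
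Since $M^jR=\lambda^jR$, we have $-\sum_aR_a\log B_a=\lambda^j\varphi_k(q)$.
Consider the identity
\[
 P_{j+k}(a,w)=\sum_{v\in\vartheta^j(a)}P_j(a,v)P_k(v,w).
\]
For $q\leq1$, apply $(\sum x_r)^q\leq\sum x_r^q$ to its non-zero terms and sum over $w$, to get $Z_{j+k}(a)\leq Z_j(a)B_a$.
For $0<q\leq1$, Jensen's inequality with weights $P_j(a,\cdot)$ gives $Z_{j+k}(a)\geq B_a$, and this extends to $q=0$ by continuity.
Both steps reverse for $q\geq1$.
Take negative logarithms and average with weights $R_a$.
\end{proof}

\subsection{Proof of the general bounds}
\begin{proof}[Proof of Theorem~\ref{t:A}]
Apply Lemma~\ref{l:sum} with $G(u)=\mu(u)^q$ and $g_k(v,w)=P_k(v,w)^q$, so that $\gamma_k=\varphi_k(q)$.
By Proposition~\ref{p:key}, hypothesis (a) holds for every real $q$, using a likeliest parsing, and hypothesis (b) holds for $q\geq0$.
Thus $\tau_\mu(q)\geq\limsup_k\varphi_k(q)/\lambda^k$ for all $q$, and for $q\geq0$ both limits exist and agree.

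For $q\leq1$, Lemma~\ref{l:phi}(a) and induction on $r$ give
\[
 \frac{\varphi_{rk}(q)}{\lambda^{rk}-1}\geq\frac{\varphi_k(q)}{\lambda^k-1}\qquad(r\geq1),
\]
and the reverse holds for $q\geq1$.
Letting $r\to\infty$ proves the three bounds with denominator $\lambda^k-1$.
Lemma~\ref{l:phi}(b) and its reverse, with $j=1$, give the monotonicity of $\varphi_k(q)/\lambda^k$, and hence the other two bounds.
\end{proof}

\section{Recognisability and the multifractal formalism}
We show that under recognisability any two parsings of a word agree away from its ends.
Lemma~\ref{l:sum} then evaluates the mixed moments of two frequency measures, from which Theorem~\ref{t:B} follows.

\subsection{Uniqueness of parsings}
\begin{lemma}\label{l:recog}
Suppose that $\vartheta$ is recognisable, and let $k\geq1$.
\begin{enumerate}
\item Each $x\in X$ has at most one level-$k$ desubstitution.
\item The disjoint set condition holds.
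\item There is $\kappa=\kappa(k)$ such that any two level-$k$ parsings of a word have the same tiles, produced from the same letters, apart from at most $2\kappa$ tiles in each.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We use induction on $k$.
Let $(y,i)$ be a level-$(k+1)$ desubstitution of $x$, and choose $z'\in\vartheta(y)$ with $S^{-i}x\in\vartheta^k(z')$.
Coordinate $i$ of $S^{-i}x$ lies at some offset $i'$ in the tile of some letter $z'_j$, where $0\leq j<|\vartheta(y_0)|$.
Put $z=S^jz'$.
Then $(z,i')$ is a level-$k$ desubstitution of $x$, and $(y,j)$ is a level-$1$ desubstitution of $z$.
So $x$ determines $z$, $i'$, $y$ and $j$, and hence also $i=i'+|\vartheta^k(z_{[-j,-1]})|$.

(b) Let $s,s'\in\vartheta(a)$ and $w\in\vartheta^k(s)\cap\vartheta^k(s')$.
Take $y\in X$ with $y_0=a$.
Choose $z,z'\in\vartheta(y)$ which replace $y_0$ by $s$ and $s'$ respectively and agree elsewhere.
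Sending $s$ and $s'$ to $w$, with identical choices elsewhere, gives a point of $\vartheta^k(z)\cap\vartheta^k(z')$.
By (a), $z=z'$, so $s=s'$.

(c) The triples $(x,y,i)$ for which $(y,i)$ is a level-$k$ desubstitution of $x$ form a compact set.
By (a), its projection to $x$ is injective, and so has a uniformly continuous inverse.
Hence there is $\kappa\geq1$ such that $x_{[-\kappa,\kappa]}$ determines $(y_0,i)$.
After shifting, $x_{[r-\kappa,r+\kappa]}$ determines the position and the letter of the tile containing coordinate $r$.

A parsing $(v,i,w)$ of $u$ extends to a desubstitution of some $x\in X$ with $x_{[1,n]}=u$, because $v$ occurs in a point of $X$.
The tiles contained in $[\kappa+1,n-\kappa]$, and their letters, are therefore determined by $u$.
Every other tile of the parsing contains one of the first or last $\kappa$ positions of $u$.
\end{proof}

\subsection{Mixed moments and local dimensions}
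In this subsection $P$ and $Q$ may both have zero entries, but we require that $P(a,s)>0$ whenever $Q(a,s)>0$.
With inner sums restricted to terms of positive $Q$-probability, define
\begin{gather*}
 z_k(a)=\sum_wQ_k(a,w)P_k(a,w)^t,\qquad \psi_k(t)=-\sum_{a\in\A}R_a\log z_k(a),\\
 H(Q,P)=\frac{\psi_1'(0)}{\lambda-1}=-\frac1{\lambda-1}\sum_{a\in\A}R_a\sum_sQ(a,s)\log P(a,s).
\end{gather*}
When $Q=P$, we have $\psi_k(q-1)=\varphi_k(q)$.

\begin{lemma}\label{l:dsc}
Under the disjoint set condition, $\psi_k=\frac{\lambda^k-1}{\lambda-1}\,\psi_1$ for all $k\geq1$.
\end{lemma}

\begin{proof}
Each $w\in\vartheta^{k+1}(a)$ lies in $\vartheta^k(s)$ for exactly one $s\in\vartheta(a)$, so
\begin{equation}\label{e:factor}
 P_{k+1}(a,w)=P(a,s)P_k(s,w),\qquad Q_{k+1}(a,w)=Q(a,s)Q_k(s,w).
\end{equation}
By \eqref{e:product}, $z_{k+1}(a)=z_1(a)\prod_bz_k(b)^{M_{ba}}$.
Hence $\psi_{k+1}=\psi_1+\lambda\psi_k$.
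\end{proof}

\begin{proposition}\label{p:mixed}
Suppose that $\vartheta$ is recognisable.
Then for every $t\in\R$,
\[
 \lim_{n\to\infty}-\frac1n\log\sum_{|u|=n,\ \mu_Q(u)>0}\mu_Q(u)\mu_P(u)^t=\frac{\psi_1(t)}{\lambda-1}.
\]
Moreover, $\ldim(\mu_P,x)=H(Q,P)$ for $\mu_Q$-almost every $x$, and $\dimH\mu_Q=H(Q,Q)$.
\end{proposition}

\begin{proof}
Parsings for $\vartheta_Q$ are parsings for $\vartheta_P$, and these in turn are parsings for $\vartheta$.
By Lemma~\ref{l:recog}(c) and \eqref{e:product}, the probabilities of two $\vartheta_P$-parsings of a word differ by a factor bounded in terms of $k$.
The same is true for $\vartheta_Q$.
Proposition~\ref{p:key} therefore gives
\[
 \mu_Q(u)\mu_P(u)^t\approx Q_k(v,w)P_k(v,w)^t
\]
for \emph{every} $\vartheta_Q$-parsing $(v,i,w)$ of $u$.
By Lemma~\ref{l:sum}, applied to $\vartheta_Q$, the limit exists and equals $\lim_k\psi_k(t)/\lambda^k$.
This is $\psi_1(t)/(\lambda-1)$ by Lemmas~\ref{l:recog}(b) and~\ref{l:dsc}.

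Lemma~\ref{l:standard}(b) now gives the local dimension.
The case $P=Q$ and Billingsley's lemma give $\dimH\mu_Q$.
\end{proof}

\subsection{Proof of the multifractal formalism}\label{ss:proofB}
We return to positive $P$, and write $\tau=\tau_{\mu_P}$ and $f=f_{\mu_P}$.

\begin{proof}[Proof of Theorem~\ref{t:B}]
Take $Q=P$ and $t=q-1$ in Lemma~\ref{l:dsc} and Proposition~\ref{p:mixed}.
This shows that both limits exist and that $\tau=T=\varphi_1/(\lambda-1)$ on $\R$.

For $q\in\R$, define
\begin{equation}\label{e:tilt}
 Q^{(q)}(a,s)=\frac{P(a,s)^q}{\sum_{s'\in\vartheta(a)}P(a,s')^q}.
\end{equation}
As $q\to\infty$ or $q\to-\infty$, this vector converges to the uniform distribution on the most or least likely words of $\vartheta(a)$, respectively.
Call the limits $Q^{(\pm\infty)}$.
The functions
\[
 \alpha(q)=H(Q^{(q)},P),\qquad h(q)=H(Q^{(q)},Q^{(q)})
\]
are continuous on $[-\infty,\infty]$ and analytic on $\R$.
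For finite $q$, direct computation gives
\[
 \alpha(q)=\tau'(q),\qquad h(q)=q\alpha(q)-\tau(q),\qquad
 \alpha'(q)=-\frac1{\lambda-1}\sum_{a\in\A}R_a\operatorname{Var}_{Q^{(q)}(a,\cdot)}\bigl(\log P(a,\cdot)\bigr).
\]
So $\alpha$ is non-increasing and maps $[-\infty,\infty]$ onto $I=[\alpha(\infty),\alpha(-\infty)]$.

For finite $q$, the definition of $\tau^*$ gives $\tau^*(\alpha(q))\leq h(q)$.
This also holds for $q=\pm\infty$: if $r$ is finite and has the sign of $q$, then $\tau^*(\alpha(q))\leq r\alpha(q)-\tau(r)\leq h(r)$, and we let $r\to q$.
By Proposition~\ref{p:mixed}, $\mu_{Q^{(q)}}$ has dimension $h(q)$ and is carried by the set where $\ldim(\mu_P,x)=\alpha(q)$.
Using Lemma~\ref{l:standard}(a), we conclude that for all $q\in[-\infty,\infty]$,
\begin{equation}\label{e:chain}
 \tau^*(\alpha(q))\leq h(q)=\dimH\mu_{Q^{(q)}}\leq f(\alpha(q))\leq\tau^*(\alpha(q)).
\end{equation}
This proves $f=\tau^*$ on $I$ and supplies the required measures.
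Outside $I$ we have $\tau^*=-\infty$, since $\tau(q)/q\to\alpha(\pm\infty)$ as $q\to\pm\infty$.
There $f=-\infty$ too, by Lemma~\ref{l:standard}(a).

Finally, $\tau^*$ is concave, being an infimum of affine functions.
If $I$ is not a point, then some $P(a,\cdot)$ is non-constant, so $\alpha'<0$ on $\R$.
Hence $f=h\circ\alpha^{-1}$ is continuous on $I$ and analytic in its interior.
\end{proof}

\section{An application without recognisability}\label{s:app}
This section is not needed for Theorems~\ref{t:A} and~\ref{t:B}.
It uses the fact that a positive power commutes with the maximum in Proposition~\ref{p:key}, so that parsings need not be unique.

\begin{proposition}\label{p:dsc}
Let $\vartheta_P$ be primitive and compatible, and assume the disjoint set condition.
Let $q>0$, $Q=Q^{(q)}$ and $\alpha=\tau_{\mu_P}'(q)$.
Then $\ldim(\mu_P,x)=\alpha$ for $\mu_Q$-almost every $x$, and
\[
 f_{\mu_P}(\alpha)=\dimH\mu_Q=\tau_{\mu_P}^*(\alpha).
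\]
\end{proposition}

\begin{proof}
Write $\tau=\tau_{\mu_P}$.
By Theorem~\ref{t:A} and Lemma~\ref{l:dsc}, $\tau=\varphi_k/(\lambda^k-1)$ on $[0,\infty)$ for every $k$.
In particular, $\tau$ is differentiable at $q$.
By \eqref{e:tilt}, \eqref{e:factor} and induction on $k$, the ratio $Q_k(a,w)/P_k(a,w)^q$ does not depend on $w\in\vartheta^k(a)$, so it equals $1/Z_k(a)$.
For every parsing, \eqref{e:frame} then gives
\[
 Q_k(v,w)=P_k(v,w)^q/Z_k(v)\approx e^{n\tau(q)}P_k(v,w)^q.
\]
Maximising over the parsings of $u$ yields $\mu_Q(u)\approx e^{n\tau(q)}\mu_P(u)^q$.
Neither side depends on $k$, so
\[
 \log\mu_Q(u)=q\log\mu_P(u)+n\tau(q)+o(n)
\]
uniformly over legal words of length $n$.
By Theorem~\ref{t:A}, Lemma~\ref{l:standard}(b) applies to $\mu_P$ and $\mu_Q$ with $\psi(t)=\tau(q+t)-\tau(q)$ for $|t|<q$.
Thus, $\mu_Q$-almost everywhere, $\ldim(\mu_P,x)=\alpha$ and hence $\ldim(\mu_Q,x)=q\alpha-\tau(q)$.
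We conclude as in \eqref{e:chain}.
\end{proof}

\begin{example}
The random period doubling rule sends $a$ to $ab$ with probability $p\in(0,1)$ and to $ba$ otherwise, and sends $b$ to $aa$.
It satisfies the disjoint set condition but is not recognisable \cite{MR}.
Here $\lambda=2$ and $R_a=2/3$.
For $q>0$ and $r=p^q/(p^q+(1-p)^q)$, Proposition~\ref{p:dsc} gives
\[
 f_{\mu_P}\Bigl(-\tfrac23\bigl(r\log p+(1-r)\log(1-p)\bigr)\Bigr)=-\tfrac23\bigl(r\log r+(1-r)\log(1-r)\bigr).
\]
\end{example}

\begin{thebibliography}{99}

\bibitem{Bil} P.~Billingsley, \emph{Ergodic Theory and Information}, Wiley, 1965.

\bibitem{BMP} G.~Brown, G.~Michon and J.~Peyri\`ere, \emph{On the multifractal analysis of measures}, J. Stat. Phys. \textbf{66} (1992), 775--790.

\bibitem{CM} R.~Cawley and R.~D.~Mauldin, \emph{Multifractal decompositions of Moran fractals}, Adv. Math. \textbf{92} (1992), 196--236.

\bibitem{GL} C.~Godr\`eche and J.~M.~Luck, \emph{Quasiperiodicity and randomness in tilings of the plane}, J. Stat. Phys. \textbf{55} (1989), 1--28.

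\bibitem{Goh} P.~Gohlke, \emph{Inflation word entropy for semi-compatible random substitutions}, Monatsh. Math. \textbf{192} (2020), 93--110.

\bibitem{GM} P.~Gohlke and A.~Mitchell, \emph{A classification of intrinsic ergodicity for recognisable random substitution systems}, arXiv:2411.06201.

\bibitem{GMRS} P.~Gohlke, A.~Mitchell, D.~Rust and T.~Samuel, \emph{Measure theoretic entropy of random substitution subshifts}, Ann. Henri Poincar\'e \textbf{24} (2023), 277--323.

\bibitem{GS} P.~Gohlke and T.~Spindeler, \emph{Ergodic frequency measures for random substitutions}, Studia Math. \textbf{255} (2020), 265--301.

\bibitem{HJKPS} T.~C.~Halsey, M.~H.~Jensen, L.~P.~Kadanoff, I.~Procaccia and B.~I.~Shraiman, \emph{Fractal measures and their singularities: the characterization of strange sets}, Phys. Rev. A \textbf{33} (1986), 1141--1151.

\bibitem{LN} K.-S.~Lau and S.-M.~Ngai, \emph{Multifractal measures and a weak separation condition}, Adv. Math. \textbf{141} (1999), 45--96.

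\bibitem{MR} A.~Mitchell and A.~Rutar, \emph{Multifractal analysis of measures arising from random substitutions}, Comm. Math. Phys. \textbf{405} (2024); arXiv:2301.04958.

\bibitem{Pey} J.~Peyri\`ere, \emph{Processus de naissance avec interaction des voisins, \'evolution de graphes}, Ann. Inst. Fourier \textbf{31} (1981), 187--218.

\bibitem{Que} M.~Queff\'elec, \emph{Substitution Dynamical Systems: Spectral Analysis}, Lecture Notes in Math. 1294, Springer, 1987.

\end{thebibliography}

\end{document}
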